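\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\Ca}{\mathfrak C_\alpha}
\newcommand{\nf}{\|f\|_\alpha^\alpha}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Extremes of stable random fields on groups]{Extremes of Stable Random Fields on Free and Hyperbolic Groups: Beyond the Dissipative Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

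\begin{abstract}
We prove that the extremal point processes over balls converge for every stationary symmetric $\alpha$-stable random field indexed by a finitely generated free group, and we compute the limit. No condition is placed on the underlying nonsingular action. The same holds for every non-elementary hyperbolic group and every finite generating set, along residue classes of the radius; this restriction cannot be removed. We identify the nondegenerate part of the action, introduced by Sarkar and Roy, as the set where the Radon--Nikodym cocycle is summable over a random horoball with positive probability. We also address Samorodnitsky's question of when this part can differ from the dissipative part. For every finitely generated group we give a necessary and sufficient condition, in terms of covering balls by F\o lner sets of comparable size. The two parts can differ in every non-amenable group and in every group of purely exponential growth.
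\end{abstract}

\maketitle

\section{Introduction}

Fix $0<\alpha<2$ and a countably infinite group $G$. A random field $\{X_t\}_{t\in G}$ is \emph{symmetric $\alpha$-stable} (S$\alpha$S) if every finite linear combination of its values has a characteristic function of the form $y\mapsto e^{-\sigma^\alpha|y|^\alpha}$; see \cite{ST}. It is \emph{stationary} if $\{X_{ut}\}_{t\in G}$ has the same law for all $u\in G$. Rosi\'nski's representation \cite{R95,R00} associates a nonsingular $G$-action with such a field. When $G=\Z^d$, the Hopf decomposition of this action governs the extremes. The maxima over cubes grow at the i.i.d.\ rate exactly when there is a dissipative part \cite{S04,RS08}, and in the dissipative case the extremal point processes have a cluster Poisson limit \cite{ReS,Roy}.

Sarkar and Roy \cite{SR} took up this study for other groups. For finitely generated $G$ they split the space of the action into a \emph{nondegenerate} part $\cA$, which produces maxima over balls of i.i.d.\ order along a subsequence, and its complement. The set $\cA$ is obtained abstractly, as the complement of a measurable union, and it contains the dissipative part $\cD$. For free groups they showed that the inclusion can be strict. Their main limit theorem \cite[Theorem 4.1]{SR} gives the limit of the extremal point processes for \emph{dissipative} actions of \emph{free} groups with a free basis. For general nondegenerate actions they obtained only subsequential limits, and only for the maxima. They also recorded a question of Samorodnitsky \cite[Section 4.5]{SR}: for which finitely generated groups can $\cA$ differ from $\cD$?

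The closest later work we know is by Athreya, Mj and Roy \cite{AMR}. They determine the order of the maxima for fields built from Patterson--Sullivan measures on boundaries, for hyperbolic groups and several other geometric classes. On $\Z^d$, Passeggeri and Wintenberger \cite{PW} obtain cluster limits over index sets with countably many limiting local shapes, for regularly varying fields that satisfy mixing and anti-clustering conditions.

This paper has three main results.
\begin{enumerate}
\item On a free group, the extremal point processes and the maxima of \emph{every} stationary S$\alpha$S field converge along the full sequence of balls, to explicit limits. On a non-elementary hyperbolic group with any finite generating set they converge along residue classes of the radius (Theorem~\ref{t:hyp} and Corollary~\ref{c:free}).
\item For every group of purely exponential growth, $\cA$ is given by an explicit summability condition (Theorem~\ref{t:A}).
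\item For any sequence of finite sets in any countably infinite group, the supremum of the upper extremal indices of conservative fields equals a geometric constant $\kappa$ (Theorem~\ref{t:kappa}). Samorodnitsky's question is thereby answered by the criterion $\kappa>0$, which we verify for all non-amenable groups and all groups of purely exponential growth (Corollary~\ref{c:sam}). We cannot evaluate $\kappa$ for every amenable group; see Section~\ref{s:open}.
\end{enumerate}

The proofs look at the index set from one of its points, chosen uniformly. For balls this produces a random horoball in the limit; such limits appear in \cite{Bow,BB}, and the $\ell$-subgraphs of \cite{SR} play this role for free groups. Our basic identity is a form of the mass transport principle \cite{AL}, or of the time change formula \cite{BS}. The resulting ratio of a maximum to a sum is familiar from \cite{DY}, and the link between horoballs and Hopf decompositions is classical \cite{Kai,GKN}. The new step in (1) is a coupling that places the ball inside a horoball and takes the place of an anti-clustering assumption. For (3) we combine Namioka's level set argument \cite{Nam}, discrete subordination \cite{BSC} and the intensity measure of random interlacements \cite{Szn,Tei}.

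Section~\ref{s:bg} fixes the setting. Sections~\ref{s:max} and~\ref{s:pp} state the results on maxima and on point processes, and Sections~\ref{s:pmax} and~\ref{s:ppp} prove them. We write $\Rightarrow$ for weak convergence and $e$ for the identity of $G$. The letter $c$ denotes constants that may change from line to line. We fix finite sets $T_r\uparrow G$ containing $e$.

\section{Background}\label{s:bg}

Every stationary S$\alpha$S field has the law of
\[
X_t=\int_S f_t\,dM,\qquad f_t=c_t\,w_t^{1/\alpha}\,f\circ\phi_t,\qquad w_t=\frac{d(m\circ\phi_t)}{dm}.
\]
Here $M$ is an S$\alpha$S random measure with control measure $m$, $f\in L^\alpha(S,m)$, $\{\phi_t\}$ is a nonsingular action with $\phi_{ut}=\phi_t\circ\phi_u$, and $\{c_t\}$ is a $\pm1$-valued cocycle; see \cite{R95,R00,SR}. Conversely, all such data define a stationary field. We assume $f\ne0$. After discarding a null set,
\begin{equation}\label{e:cov}
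f_{ut}(s)=c_u(s)\,w_u(s)^{1/\alpha}f_t(\phi_us)\qquad\text{for all }s,u,t .
\end{equation}
For $H\subseteq G$ and finite $F\subseteq G$ put
\[
a_t=|f_t|^\alpha,\quad \Sigma_H=\sum_{t\in H}a_t,\quad W_H=\sum_{t\in H}w_t,\quad
\beta(F)=\int\max_{t\in F}a_t\,dm,\quad \psi(F)=\frac{\beta(F)}{|F|}.
\]
The set function $\beta$ is increasing, subadditive and left-invariant, and $\psi\le\nf$. We take $m$ to be a probability measure. Examples given with a $\sigma$-finite measure are brought to this form by a change of density, which alters neither $\beta$ nor the sets $\{\Sigma_H<\infty\}$.

The \emph{dissipative part} is $\cD=\{W_G<\infty\}$. The action, and any field it generates, is \emph{conservative} if $m(\cD)=0$. For torsion-free $G$ this agrees with the definition by wandering sets used in \cite{SR}. In general it counts orbits with finite stabilizers as dissipative, as in \cite{Kai}. Without this convention, the action on $G/K$ with $K$ finite and nontrivial would settle Samorodnitsky's question trivially for all groups with torsion.

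If $G$ has a finite symmetric generating set, $|t|$ is the word length, $d(u,t)=|u^{-1}t|$, and $E_n=\{t:|t|\le n\}$. By \cite[Theorem 3.1]{SR} there is an invariant set $\cA$, unique modulo $m$, such that for all $f\in L^\alpha$
\begin{equation}\label{e:defA}
\limsup_n\psi(E_n)>0\iff m(\{f\neq0\}\cap\cA)>0 .
\end{equation}
Let $\lambda=\lim|E_n|^{1/n}$, so that $|E_n|\ge\lambda^n$ by submultiplicativity. The growth is \emph{purely exponential} if, for some $C$,
\begin{equation}\label{e:pure}
\lambda^n\le|E_n|\le C\lambda^n\qquad(n\ge0).
\end{equation}
Then $\lambda>1$, since $G$ is infinite. Non-elementary hyperbolic groups satisfy \eqref{e:pure} for every finite generating set \cite{Coo}.

Let $\Omega$ be the space of subsets of $G$ that contain $e$, with the compact product topology. For finite nonempty $F$, let $\gamma_F$ be the law of $U^{-1}F\in\Omega$, where $U$ is uniform on $F$. We call any weak limit $\gamma$ of such laws a \emph{local limit}; this includes each $\gamma_F$. For a local limit, or for the point mass $\gamma=\delta_G$, define
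\begin{align}
\theta_\gamma&=\iint_{\{0<\Sigma_H(s)<\infty\}}a_e(s)\,\frac{\max_{t\in H}a_t(s)}{\Sigma_H(s)}\,m(ds)\,\gamma(dH),\label{e:theta}\\
\cA_\gamma&=\bigl\{s:\ \gamma\bigl(H:W_H(s)<\infty\bigr)>0\bigr\}.\notag
\end{align}
Note that $\cA_{\delta_G}=\cD$.

For the free group of rank $d\ge2$ with a free basis, $\lambda=2d-1$. Let $m_\partial$ be the uniform (Patterson--Sullivan) measure on the set $\partial G$ of infinite reduced words. Put $B_\xi(t)=|t|-2|t\wedge\xi|$, where $t\wedge\xi$ is the longest common prefix. If $U$ is uniform on $E_n$, then $UE_n$ has law $\gamma_{E_n}$ and equals $\{t:|t|-2|t\wedge U|\le n-|U|\}$. Hence $\gamma_{E_n}$ converges to the law $\gamma^{\rm free}$ of the horoball
\begin{equation}\label{e:horo}
\{t:B_\xi(t)\le L\},\qquad \xi\sim m_\partial,\quad \P(L=\ell)=(1-\lambda^{-1})\lambda^{-\ell}\quad(\ell\ge0),
\end{equation}
with $\xi$ and $L$ independent.

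Finally, let $\Ca=(\int_0^\infty x^{-\alpha}\sin x\,dx)^{-1}$. Let $\nu_\alpha$ be the symmetric measure with $\nu_\alpha(|x|>y)=\Ca y^{-\alpha}$, and let $Z_\alpha$ have distribution function $e^{-x^{-\alpha}}$, $x>0$.

\section{Rate of growth of partial maxima}\label{s:max}

Throughout, $(F_n)$ is a sequence of nonempty finite subsets of $G$. We start with a version of an estimate of \cite{S04} that needs no assumption on the shape of these sets.

\begin{prop}\label{p:max}
If $|F_n|\to\infty$, then for every $x>0$
\[
\P\Bigl(\max_{t\in F_n}|X_t|\le x|F_n|^{1/\alpha}\Bigr)-\exp\bigl(-\Ca\,\psi(F_n)\,x^{-\alpha}\bigr)\longrightarrow0 .
\]
\end{prop}

Thus $\psi(F_n)/\nf\in[0,1]$ plays the role of an extremal index. It equals $1$ for i.i.d.\ fields.

Let $I\subseteq\N$ be infinite. Call a sequence $(K_n)_{n\in I}$ of finite, possibly empty, sets \emph{admissible} if
\[
|K_n|=O(|F_n|)\qquad\text{and}\qquad|K_nt\,\triangle\,K_n|=o(|F_n|)\ \text{ for every }t\in G .
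\]
Define
\[
\kappa=\sup_{I}\ \inf_{(K_n)\text{ admissible}}\ \liminf_{n\in I}\frac{|F_n\setminus K_n|}{|F_n|}.
\]
So $\kappa=0$ means that, for each $\eps>0$, every subsequence of $(F_n)$ has a further subsequence that is covered, up to a proportion $\eps$, by F\o lner sets of comparable size.

\begin{thm}\label{t:kappa}
Let $G$ be a countably infinite group.
\begin{enumerate}
\item[(i)] For every sequence $(F_n)$,
\[
\sup_{X}\ \limsup_{n\to\infty}\frac{\psi(F_n)}{\nf}=\kappa,
\]
where the supremum is over all conservative stationary S$\alpha$S fields.
\item[(ii)] If $G$ is non-amenable and $\eps>0$, there is a conservative field with $\psi(F)\ge(1-\eps)\nf$ for \emph{all} nonempty finite $F\subseteq G$. If $G$ is amenable, every conservative field has $\inf_F\psi(F)=0$.
\end{enumerate}
\end{thm}

\begin{cor}\label{c:sam}
Let $G$ be infinite with a finite symmetric generating set, and take $F_n=E_n$. Then $\cA=\cD$ for all nonsingular actions of $G$ if and only if $\kappa=0$. Moreover:
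\begin{enumerate}
\item[(a)] $\kappa=1$ if $G$ is non-amenable;
\item[(b)] $\kappa\ge C^{-2}$ under \eqref{e:pure};
\item[(c)] $\kappa=0$ if $|E_{n+1}|/|E_n|\to1$.
\end{enumerate}
\end{cor}

Case (c) includes all groups of polynomial growth \cite{Tes}. Case (b) includes the lamplighter group $\Z_2\wr\Z$ with the switch--walk--switch generators, for which $2^n\le|E_n|\le32\cdot2^n$ (see \cite[Lemma 2.1]{Fuj} for the upper bound). So the dichotomy found in \cite{SR} also occurs in amenable groups.

The next result describes $\cA$.

\begin{thm}\label{t:A}
Assume \eqref{e:pure}, and let $\gamma$ be any limit point of $(\gamma_{E_n})$. For every stationary S$\alpha$S field,
\[
C^{-2}\theta_\gamma\le\inf_n\psi(E_n)\le\limsup_n\psi(E_n)\le C^2\theta_\gamma ,
\]
and $\cA=\cA_\gamma$ modulo $m$. For the free group of rank $d\ge2$ with a free basis,
\begin{equation}\label{e:Afree}
\cA=\Bigl\{s:\ \sum_{t:\,B_\xi(t)\le0}w_t(s)<\infty\ \text{ for a set of $\xi$ of positive $m_\partial$-measure}\Bigr\}.
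\end{equation}
In that case $\cA=S$ whenever there is a measurable map $\pi:S\to\partial G$ with $\pi(\phi_ts)=t^{-1}\pi(s)$.
\end{thm}

The last assertion applies to every quasi-invariant measure on $\partial G$. The case of $m_\partial$ is \cite[Example 3.2]{SR}.

\begin{example}
In general $\cA$ depends on the generating set. Let $G=\mathbb F_2\times\Z$ act on $\mathbb F_2$, with counting measure, through its first factor, and let $f=\ind_{\{e\}}$. For both the sum and the maximum of the two standard word metrics, $\beta(E_n)=2\cdot3^n-1$. The volume $|E_n|$ has order $3^n$ for the sum and order $n3^n$ for the maximum. So this conservative action is nondegenerate in the first case and degenerate in the second.
\end{example}

\section{The general case: point process and maxima}\label{s:pp}

Assume $|F_n|\to\infty$, and consider
\[
N_n=\sum_{t\in F_n}\delta_{|F_n|^{-1/\alpha}X_t}
\]
as a random Radon measure on $[-\infty,\infty]\setminus\{0\}$, with the vague topology.

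\subsection{The limiting process}
Given a local limit $\gamma$, let $\sum_i\delta_{(j_i,s_i,H_i)}$ be a Poisson random measure with intensity
\[
\nu_\alpha(dx)\ a_e(s)\,\ind\{\Sigma_H(s)<\infty\}\,m(ds)\,\gamma(dH).
\]
Set
\[
N_\gamma=\sum_i\sum_{t\in H_i}\delta_{j_if_t(s_i)/\Sigma_{H_i}(s_i)^{1/\alpha}},
\]
ignoring points at $0$. The expected number of points with modulus above $y$ is at most $\Ca\nf y^{-\alpha}$, so $N_\gamma$ is Radon. By the scaling of $\nu_\alpha$, for $g\ge0$ (with $g(0)=0$),
\begin{equation}\label{e:lap}
-\log\E e^{-N_\gamma(g)}=\iint_{\{0<\Sigma_H<\infty\}}\frac{a_e(s)}{\Sigma_H(s)}\int\Bigl(1-e^{-\sum_{t\in H}g(xf_t(s))}\Bigr)\nu_\alpha(dx)\,m(ds)\,\gamma(dH).
\end{equation}

\subsection{Enveloped sequences}
Convergence of $\gamma_{F_n}$ alone does not give $N_n\Rightarrow N_\gamma$. For instance, take $F_n=\{n,2n,\dots,n^2\}\subset\Z$ and $X_t\equiv X_0$. Then $\gamma=\delta_{\{0\}}$ and $N_\gamma$ is a nonzero Poisson process, but $N_n\Rightarrow0$. The following condition, which involves only the sets, is enough.

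\begin{defn}\label{d:env}
The sequence $(F_n)$ is \emph{enveloped by} $\gamma$ if $\gamma_{F_n}\Rightarrow\gamma$ and the following holds for each $\eps>0$. There are a constant $c$, a finite set $K\subset G$ and, for each $n$, random sets $H_n,H_n'\in\Omega$ and an event $\cE_n$, such that $H_n$ has law $\gamma_{F_n}$ and
\begin{enumerate}
\item[(a)] $\liminf_n\P(\cE_n)\ge1-\eps$, and $H_n\subseteq H_n'$ on $\cE_n$;
\item[(b)] $\P(\cE_n,\ H_n'\in\cdot\,)\le c\,\gamma(\cdot)$;
\item[(c)] $\P(\cE_n,\ t\in H_n'\setminus H_nK)\to0$ for each $t\in G$.
\end{enumerate}
\end{defn}

A right F\o lner sequence is enveloped by $\delta_G$: take $H_n'=G$ and $K=\{e\}$.

\subsection{The weak convergence results}

\begin{thm}\label{t:pp}
Let $G$ be countably infinite, and let $(F_n)$ be enveloped by $\gamma$, with $|F_n|\to\infty$. Then for every stationary S$\alpha$S field, $\psi(F_n)\to\theta_\gamma$ and
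\begin{equation}\label{e:conv}
N_n\Rightarrow N_\gamma,\qquad |F_n|^{-1/\alpha}\max_{t\in F_n}|X_t|\Rightarrow(\Ca\theta_\gamma)^{1/\alpha}Z_\alpha .
\end{equation}
\end{thm}

\begin{thm}\label{t:hyp}
Let $G$ be a non-elementary hyperbolic group with any finite symmetric generating set. There are an integer $h\ge1$ and local limits $\gamma^{(0)},\dots,\gamma^{(h-1)}$ such that the balls $E_n$, $n\equiv i\pmod h$, are enveloped by $\gamma^{(i)}$. Consequently, for every stationary S$\alpha$S field, \eqref{e:conv} holds for $F_n=E_n$ along each residue class $i$, with $\gamma=\gamma^{(i)}$. For each $i$, the limits are nonzero if and only if $m(\{f\ne0\}\cap\cA)>0$.
\end{thm}

\begin{cor}\label{c:free}
On the free group of rank $d\ge2$ with a free basis, every stationary S$\alpha$S field satisfies \eqref{e:conv} along the full sequence $F_n=E_n$, with $\gamma=\gamma^{\rm free}$.
\end{cor}

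For dissipative fields the restriction $\Sigma_H<\infty$ is void, and each cluster is an orbit of $f$ thinned by a random horoball. This is the case treated in \cite[Theorem 4.1]{SR}, up to normalization. In general, a conservative orbit contributes a cluster when the horoball retains a summable part of it.

\subsection{Two examples}

\begin{example}
Let the free group act on $(\partial G,m_\partial)$ by $\phi_t\omega=t^{-1}\omega$, with $f=1$ and $c_t=1$. This action is conservative, and $a_t(\omega)=\lambda^{-B_\omega(t)}$; see \cite[Example 3.2]{SR}. Let $H$ be the horoball \eqref{e:horo}, with $\xi\neq\omega$. Let $x_0,x_1,\dots$ be the vertices in $H$ of the line from $\omega$ to $\xi$, in this order.

The points of $H$ are the vertices $t$ that branch off this line at some $x_j$ and lie at a distance $i\le j$ from it. For such $t$ we have $a_t/a_{x_0}=\lambda^{-i-j}$. There is one such vertex when $i=0$, and there are $(\lambda-1)\lambda^{i-1}$ when $i\ge1$. So the ratio $\lambda^{-k}$ occurs $\lambda^{\lfloor k/2\rfloor}$ times, and $\Sigma_H/a_{x_0}=d/(d-1)$. Therefore $\theta_\gamma=(d-1)/d$ and
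\[
N_n\Rightarrow\sum_i\sum_{k\ge0}\lambda^{\lfloor k/2\rfloor}\,\delta_{j_i(\theta_\gamma\lambda^{-k})^{1/\alpha}},
\]
where $\{j_i\}$ is Poisson with intensity $\nu_\alpha$.
\end{example}

\begin{example}
Residue classes are needed in Theorem~\ref{t:hyp}, even for the maxima of moving averages. Take $G=\langle x,y\mid x^2,y^3\rangle$ with generators $x,y,y^{-1}$. Then $|E_{2k}|=7\cdot2^k-6$ and $|E_{2k+1}|=10\cdot2^k-6$. For $S=G$ with counting measure and $f_t=\ind_{tE_1}$ we get $\psi(E_n)=|E_{n+1}|/|E_n|$. This tends to $10/7$ for even $n$ and to $7/5$ for odd $n$.
\end{example}

\subsection{Open problems}\label{s:open}
We do not know whether, for balls, $\kappa=0$ is equivalent to $|E_{n+1}|/|E_n|\to1$. The criterion of Corollary~\ref{c:sam} applies to amenable groups that satisfy neither (b) nor (c), but we have not determined whether $\kappa$ vanishes for them. We also do not know whether \eqref{e:pure} alone implies that balls are enveloped along subsequences.

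\section{Proofs of the results stated in Section~\ref{s:max}}\label{s:pmax}

Since $\int(1-\cos xy)\,\nu_\alpha(dx)=|y|^\alpha$, we may realize the field as
\[
X_t=\lim_{\eps\downarrow0}\sum_ij_if_t(s_i)\,\ind\{|j_if_t(s_i)|>\eps\}\quad\text{in probability},
\]
where $\sum_i\delta_{(j_i,s_i)}$ is Poisson with intensity $\nu_\alpha\otimes m$. Put
\[
N_n'=\sum_i\sum_{t\in F_n}\delta_{|F_n|^{-1/\alpha}j_if_t(s_i)}.
\]
A \emph{test function} is a nonnegative Lipschitz function on $\mathbb R$ that vanishes near $0$ and is constant near $+\infty$ and near $-\infty$. The following lemma is the one large jump principle, used in this context in \cite{ReS}.

\begin{lemma}\label{l:jump}
If $|F_n|\to\infty$, then $\E|N_n(g)-N_n'(g)|\to0$ for every test function $g$.
\end{lemma}

\begin{proof}
For each $t$, the nonzero points $Y_i=|F_n|^{-1/\alpha}j_if_t(s_i)$ form a Poisson process with intensity $\rho\nu_\alpha$, where $\rho=\nf/|F_n|$. It suffices to show that $\Delta=|g(\sum_iY_i)-\sum_ig(Y_i)|$ has mean $o(\rho)$ as $\rho\to0$.

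Let $g$ vanish on $[-\eta,\eta]$, and fix $\eps<\eta$. Let $J$ be the number of points with $|Y_i|>\eps$, and let $V$ be the sum of the others. These variables are independent, $J$ is Poisson with mean $c\rho\eps^{-\alpha}$, and $\E V^2=c\rho\eps^{2-\alpha}$. We have
\[
\Delta\le\|g\|_\infty\eta^{-2}V^2\ \text{ if }J=0,\qquad
\Delta\le\operatorname{Lip}(g)|V|\ \text{ if }J=1,\qquad
\Delta\le\|g\|_\infty(J+1)\ \text{ if }J\ge2 .
\]
The last two cases contribute $O(\rho^{3/2})$ and $O(\rho^2)$ to the mean. So $\limsup_{\rho\to0}\E\Delta/\rho\le c\,\eps^{2-\alpha}$, with $c$ independent of $\eps$. Let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:max}]
The probability that $N_n'$ has no point of modulus above $x$ is exactly $\exp(-\Ca\psi(F_n)x^{-\alpha})$. Take $0<x_1<x_2$ and a test function with $\ind_{\{|y|>x_2\}}\le g\le\ind_{\{|y|>x_1\}}$. By Lemma~\ref{l:jump}, with probability tending to one the following holds: if either of $N_n,N_n'$ has a point of modulus above $x_2$, then the other has a point of modulus above $x_1$. Apply this to the pairs $(x-\eps,x)$ and $(x,x+\eps)$. Since $\psi$ is bounded, we may let $\eps\to0$.
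\end{proof}

In the next two lemmas, $\gamma$ is a local limit or $\delta_G$, and double integrals are with respect to $m\otimes\gamma$. For measurable $\Phi\ge0$ and $t\in G$,
\begin{equation}\label{e:reroot}
\iint\ind_H(t)\,w_t(s)\,\Phi(\phi_ts,t^{-1}H)=\iint\ind_H(t^{-1})\,\Phi(s,H).
\end{equation}
Indeed, the factor $w_t$ accounts for the change of variable in $s$. In the variable $H$, the identity for $\gamma_F$ is the substitution $u\mapsto ut$ in a sum over $F$. It passes to weak limits because $\{H:t\in H\}$ is clopen, and it is trivial for $\delta_G$.

Call a family $p=(p_t(s,H))_{t\in G}$ of finite nonnegative measurable functions, defined for $s\in S$ and $H\subseteq G$, \emph{covariant} if $p_t=0$ for $t\notin H$ and
\[
p_{ut}(s,H)=w_u(s)\,p_t(\phi_us,u^{-1}H).
\]
Write $|p|=\sum_tp_t$ and $Z_p=\{0<|p|<\infty\}$. Then $|p|(s,H)=w_u(s)\,|p|(\phi_us,u^{-1}H)$.

\begin{lemma}\label{l:mt}
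For covariant $p$ and $q$,
\[
\iint_{Z_p}q_e=\iint_{Z_p}p_e\,\frac{|q|}{|p|}.
\]
If $q_e$ is integrable, then $|q|<\infty$ almost everywhere on $Z_p$.
\end{lemma}

\begin{proof}
The left side is $\sum_t\iint_{Z_p}q_ep_t/|p|$. The $t$-th integrand vanishes unless $t\in H$. It equals $w_t(s)$ times the value of $\ind_{Z_p}q_{t^{-1}}p_e/|p|$ at $(\phi_ts,t^{-1}H)$. Apply \eqref{e:reroot} and sum over $t$.

Now let $q_e$ be integrable, and put $Z=Z_p\cap\{|q|=\infty\}$. The identity gives $\iint_Zp_e=0$. The set $Z$ is invariant under $(s,H)\mapsto(\phi_ts,t^{-1}H)$, so \eqref{e:reroot} gives $\iint_Zp_t=0$ for all $t$. As $|p|>0$ on $Z$, this set is null.
\end{proof}

We share the maximum equally among the points that attain it. With $1/\infty=0$, set
\[
q^*_t(s,H)=a_t(s)\,\frac{\ind\{t\in H,\ a_t(s)=\sup_{u\in H}a_u(s)\}}{\#\{u\in H:a_u(s)=a_t(s)\}}\quad(t\in H),\qquad
\Psi(H)=\int q_e^*(s,H)\,m(ds),
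\]
and $q_t^*=0$ for $t\notin H$. The family $q^*$ is covariant. On $\Omega$, the function $\Psi$ is decreasing in $H$ and bounded by $\nf$. By dominated convergence, $\Psi(H\cap T_r)\downarrow\Psi(H)$. For finite $F$ we have $|q^*|(s,F)=\max_{t\in F}a_t(s)$, and so
\begin{equation}\label{e:beta}
\beta(F)=\sum_{u\in F}\Psi(u^{-1}F),\qquad\psi(F)=\int\Psi\,d\gamma_F .
\end{equation}

\begin{lemma}\label{l:basic}
\begin{enumerate}
\item[(a)] $\int\Psi\,d\gamma=\theta_\gamma$. In particular $\psi(F)=\theta_{\gamma_F}$.
\item[(b)] If $\gamma_{F_n}\Rightarrow\gamma$, then $\limsup_n\psi(F_n)\le\theta_\gamma$.
\item[(c)] Almost everywhere on $\{0<\Sigma_H<\infty\}$, we have $\Sigma_{HK}<\infty$ for all finite $K\subset G$.
\item[(d)] Almost everywhere on $\{\Sigma_H>0\}$, we have $\Sigma_H<\infty$ if and only if $W_H<\infty$. Hence $\theta_\gamma>0$ if and only if $m(\{f\ne0\}\cap\cA_\gamma)>0$.
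\end{enumerate}
\end{lemma}

\begin{proof}
Let $p_t=a_t\ind_H(t)$. This family is covariant, $p_e$ is integrable, and $|p|=\Sigma_H$.

(a) By Lemma~\ref{l:mt} for the pair $(q^*,p)$, we have $\Sigma_H<\infty$ almost everywhere on $\{q^*_e>0\}\subseteq Z_{q^*}$. So $\iint q_e^*=\iint_{Z_p}q_e^*$. On $Z_p$ we have $|q^*|=\max_{t\in H}a_t$. Lemma~\ref{l:mt} for the pair $(p,q^*)$ now gives \eqref{e:theta}.

(b) The function $H\mapsto\Psi(H\cap T_r)$ is continuous and dominates $\Psi$. So $\limsup_n\psi(F_n)\le\int\Psi(H\cap T_r)\,d\gamma$. Let $r\to\infty$ and use (a).

(c) Apply Lemma~\ref{l:mt} with $q_t=\ind_H(t)\sum_{z\in K}a_{tz}$, for which $|q|\ge\Sigma_{HK}$.

(d) Apply Lemma~\ref{l:mt} to $p$ and $(w_t\ind_H(t))_t$ in both orders. For the second assertion, note that $\theta_\gamma>0$ exactly when $\{a_e>0,\ \Sigma_H<\infty\}$ is not null.
\end{proof}

Taking $\gamma=\delta_G$, we see that $\Psi(G)>0$ exactly when $m(\{f\ne0\}\cap\cD)>0$. We also see that the action is conservative if $\Sigma_G=\infty$ almost everywhere.

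To construct conservative fields, fix a symmetric probability measure $\mu$ on $G$ with $\mu(e)\ge1/2$ and $\mu(t)>0$ for all $t$. Let
\[
Pv(x)=\sum_t\mu(t)v(xt).
\]
This operator is self-adjoint on $\ell^2(G)$, with spectrum in $[0,1]$. Since $G$ is infinite, $1$ is not an eigenvalue. So $\langle\ind_A,P^k\ind_A\rangle$ decreases to $0$ as $k\to\infty$, for each finite $A$.

\begin{lemma}\label{l:inter}
Let $\mathcal F$ be a family of nonempty finite sets such that
\begin{equation}\label{e:unif}
\lim_{k\to\infty}\ \sup_{A\in\mathcal F}\ \frac{\langle\ind_A,P^k\ind_A\rangle}{|A|}=0 .
\end{equation}
For each $\eps\in(0,1)$ there is a conservative field with $0<\nf\le1$ and $\beta(A)\ge(1-\eps)|A|$ for all $A\in\mathcal F$.
\end{lemma}

\begin{proof}
We may add $\{e\}$ to $\mathcal F$. Choose $k_1<k_2<\cdots$ with $\langle\ind_A,P^{k_j}\ind_A\rangle\le\eps4^{-j}|A|$ for all $A\in\mathcal F$. The operator $Q=\sum_{j\ge1}2^{-j}P^{k_j}$ is the transition operator of a symmetric random walk on $G$.

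Let $J_1,J_2,\dots$ be i.i.d.\ with $\P(J_1=j)=2^{-j}$. For $x\in[0,1]$,
\[
\sum_{l\ge1}\Bigl(\sum_j2^{-j}x^{k_j}\Bigr)^l=\sum_{l\ge1}\E\,x^{k_{J_1}+\dots+k_{J_l}}
\le\sum_jx^{k_j}\sum_{l\ge1}\P\bigl(\max_{i\le l}J_i=j\bigr)\le\sum_j2^jx^{k_j}.
\]
The last step uses $\P(\max_{i\le l}J_i=j)\le(1-2^{-j})^l$. The spectral theorem now gives
\begin{equation}\label{e:green}
\sum_{l\ge1}\langle\ind_A,Q^l\ind_A\rangle\le\eps|A|\qquad(A\in\mathcal F).
\end{equation}
In particular the walk is transient.

Let $\P_x$ be the law of the two-sided $Q$-walk $(Y_l)_{l\in\Z}$ with $Y_0=x$. The measure $\mathbb M=\sum_x\P_x$ is invariant under the time shift $\tau$ and under left translations. Almost every path visits each point finitely often, so its range is infinite. Enumerate $G$, and let $\chi$ be the indicator that time $0$ is the last visit to the first element of the range. Then $\sum_l\chi\circ\tau^l=1$ almost everywhere. If $\chi'\ge0$ also satisfies $\sum_l\chi'\circ\tau^l=1$ on a $\tau$-invariant set $B$, then
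\begin{equation}\label{e:chi}
\int_B\chi\,d\mathbb M=\sum_l\int_B\chi\cdot\chi'\circ\tau^l\,d\mathbb M=\sum_l\int_B\chi\circ\tau^{-l}\cdot\chi'\,d\mathbb M=\int_B\chi'\,d\mathbb M .
\end{equation}

Let $S$ be the space of infinite subsets $R\subseteq G$, with $\phi_tR=t^{-1}R$. Let $m$ be the image of $\chi\,d\mathbb M$ under the range map. Applying \eqref{e:chi} to translates of $\chi$ shows that $m$ is invariant. Applying it to the indicator that time $0$ is the last visit to a finite set $A$ gives
\[
m(R:R\cap A\ne\emptyset)=\sum_{x\in A}\P_x(Y_l\notin A\text{ for all }l\ge1).
\]
This is at most $|A|$, so $m$ is $\sigma$-finite. For $A\in\mathcal F$ it is at least $(1-\eps)|A|$, by \eqref{e:green}.

Take $f(R)=\ind_R(e)$ and $c_t=1$. Then $a_t(R)=\ind_R(t)$, so $\beta(A)=m(R:R\cap A\ne\emptyset)$ and $1-\eps\le\nf\le1$. Finally $\Sigma_G(R)=|R|=\infty$, so the action is conservative.
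\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:kappa}]
\emph{Upper bound in (i).} Take a conservative field, and choose $I$ along which $\psi(F_n)$ tends to its upper limit. Let $(K_n)_{n\in I}$ be admissible. In \eqref{e:beta}, separate those $u\in K_n$ with $uT_r\subseteq K_n$ from the others. This gives
\[
\beta(K_n)\le|K_n|\,\Psi(T_r)+\nf\sum_{t\in T_r}|K_nt\,\triangle\,K_n| .
\]
As $\Psi(T_r)\downarrow\Psi(G)=0$, it follows that $\beta(K_n)=o(|F_n|)$. Since $\beta(F_n)\le\beta(K_n)+\nf|F_n\setminus K_n|$, we obtain $\limsup_n\psi(F_n)\le\kappa\nf$.

\emph{Lower bound in (i).} Let $0<\kappa'<\kappa$. Choose $I$ such that
\begin{equation}\label{e:kp}
\liminf_{n\in I}|F_n\setminus K_n|/|F_n|\ge\kappa'\quad\text{for all admissible }(K_n).
\end{equation}
This property passes to infinite subsets of $I$, because an admissible sequence can be extended by empty sets. All limits in $n$ below are along $I$.

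Let $\sigma_n$ be the spectral measure of $P$ at the unit vector $|F_n|^{-1/2}\ind_{F_n}$. After shrinking $I$, we have $\sigma_n\Rightarrow\sigma$ on $[0,1]$. Choose $k_n\to\infty$ so slowly that $\int x^{2k_n}d\sigma_n\to\sigma(\{1\})$, and put $v_n=P^{k_n}\ind_{F_n}$. For $k\le k_n$ we have $(x^k-x^{k_n})^2\le x^{2k}-x^{2k_n}$. Hence, for each fixed $k$,
\begin{equation}\label{e:close}
\limsup_n\frac{\|P^k\ind_{F_n}-v_n\|_2^2}{|F_n|}\le\int_{[0,1)}x^{2k}\,d\sigma=:\eps_k,\qquad\text{and }\eps_k\to0\text{ as }k\to\infty.
\end{equation}
Also $v_n\ge0$, $\sum_xv_n(x)=|F_n|$, and
\[
\sum_t\mu(t)\|v_n(\cdot\,t)-v_n\|_2^2=2\langle v_n-Pv_n,v_n\rangle\le|F_n|/k_n .
\]

Fix $\eta>0$ and put $K_n^y=\{v_n>y\}$, so that $|K_n^y|\le|F_n|/y$. For each $t$, at most $4|F_n|/\eta$ points $x$ have $\max\{v_n(x),v_n(xt)\}>\eta/2$. Two applications of the Cauchy--Schwarz inequality give
\[
\int_{\eta/2}^\eta\sum_t\mu(t)\,|K_n^yt\,\triangle\,K_n^y|\,dy
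\le\Bigl(\frac{4|F_n|}{\eta}\Bigr)^{1/2}\sum_t\mu(t)\|v_n(\cdot\,t)-v_n\|_2\le\frac{2|F_n|}{\sqrt{\eta k_n}} .
\]
Since $\mu$ has full support, there are $y_n\in[\eta/2,\eta]$ such that $(K_n^{y_n})$ is admissible. By \eqref{e:kp},
\[
\liminf_n\#\{x\in F_n:v_n(x)\le\eta\}/|F_n|\ge\kappa'.
\]
This holds for every $\eta>0$. So we can choose $\eta_n\to0$ such that the sets $A_n=\{x\in F_n:v_n(x)\le\eta_n\}$ satisfy $\liminf_n|A_n|/|F_n|\ge\kappa'$. Discard the finitely many empty ones. Now
\[
\langle\ind_{A_n},P^k\ind_{A_n}\rangle\le\langle\ind_{A_n},P^k\ind_{F_n}\rangle\le\eta_n|F_n|+|F_n|^{1/2}\|P^k\ind_{F_n}-v_n\|_2 .
\]
By \eqref{e:close}, $\limsup_n\langle\ind_{A_n},P^k\ind_{A_n}\rangle/|A_n|\le\sqrt{\eps_k}/\kappa'$. For each fixed $n$, the same ratio decreases to $0$ in $k$. These two facts give \eqref{e:unif} for $\mathcal F=\{A_n\}$. The field of Lemma~\ref{l:inter} has $\beta(F_n)\ge\beta(A_n)\ge(1-\eps)|A_n|$, so $\limsup_n\psi(F_n)/\nf\ge(1-\eps)\kappa'$. Let $\eps\to0$ and $\kappa'\to\kappa$.

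(ii) If $G$ is non-amenable, then $\|P\|<1$ by Kesten's theorem \cite{Kes}. So \eqref{e:unif} holds for the family of all nonempty finite sets, and Lemma~\ref{l:inter} applies. If $G$ is amenable, apply (i) to a right F\o lner sequence, for which $\kappa=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:sam}]
By \eqref{e:beta}, $\psi(E_n)\ge\Psi(G)$, so $\cD\subseteq\cA$. If $\cA\setminus\cD$ is not null, the action restricted to this invariant set is conservative and nondegenerate. So, by \eqref{e:defA}, $\cA=\cD$ for all actions exactly when $\psi(E_n)\to0$ for all conservative fields. By Theorem~\ref{t:kappa}(i), this means $\kappa=0$.

Part (a) follows from the two parts of Theorem~\ref{t:kappa}. For (c), take $K_n=E_n$. For (b), let $(K_n)$ be admissible, with $|K_n|\le c|E_n|$. For fixed $k$,
\[
E_{n+k}\subseteq K_nE_k\cup(E_n\setminus K_n)E_k\qquad\text{and}\qquad|K_nE_k|\le(c+o(1))|E_n| .
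\]
Dividing by $|E_n||E_k|$ and using \eqref{e:pure} gives $C^{-2}\le c/|E_k|+\liminf_n|E_n\setminus K_n|/|E_n|$. Let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:A}]
Let $N\ge n$. Since $E_N=E_{N-n}E_n$, we have $\beta(E_N)\le|E_{N-n}|\,\beta(E_n)$, as in the proof of \cite[Theorem 3.2]{SR}. So $\psi(E_N)\le C^2\psi(E_n)$. With Lemma~\ref{l:basic}(b), this gives $\limsup_N\psi(E_N)\le C^2\theta_\gamma$.

For the lower bound, write each $x\in E_N$ as $uv$ with $u\in E_n$ and $v\in E_{N-n}$. Then $uE_n\subseteq xE_N\cap E_{2n}$. As $\Psi$ is decreasing and balls are symmetric,
\[
\int\Psi(H\cap E_{2n})\,d\gamma_{E_N}=\frac1{|E_N|}\sum_{x\in E_N}\Psi(xE_N\cap E_{2n})\le\frac{|E_{N-n}|}{|E_N|}\sum_{u\in E_n}\Psi(uE_n)\le C^2\psi(E_n).
\]
Let $N\to\infty$ along a subsequence that defines $\gamma$. We get $\theta_\gamma\le\int\Psi(H\cap E_{2n})\,d\gamma\le C^2\psi(E_n)$. Now \eqref{e:defA} and Lemma~\ref{l:basic}(d) give $\cA=\cA_\gamma$.

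In the free group, $\{B_\xi\le\ell\}=\{B_\xi\le0\}E_\ell$ for $\ell\ge0$, and $\P(L=0)>0$ in \eqref{e:horo}. So Lemma~\ref{l:basic}(c), applied with $f=1$, shows that finiteness of $W_H$ almost surely does not depend on $L$. This proves \eqref{e:Afree}.

Finally, suppose $\pi$ is given. Let $H=\{B_\xi\le\ell\}$ be a horoball whose centre $\xi$ differs from $\pi(s)$. The line from $\xi$ to $\pi(s)$ has a last vertex $x(s,H)$ in $H$. Put $p_t=w_t\ind\{t=x(s,H)\}$, and put $p=0$ for all other pairs $(s,H)$. This family is covariant. Since $m_\partial$ has no atoms, $Z_p$ has full measure. Lemma~\ref{l:mt} with $q_t=w_t\ind_H(t)$ gives $W_H<\infty$ almost everywhere, so $\cA=S$.
\end{proof}

\section{Proofs of the results stated in Section~\ref{s:pp}}\label{s:ppp}

The first lemma shows that, for an enveloped sequence, no mass of a summable cluster is lost in the limit. For $b\in[0,\infty)^G$ write $b(H)=\sum_{t\in H}b_t$.

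\begin{lemma}\label{l:key}
Let $(F_n)$ be enveloped by $\gamma$, and let $H_n$ and $H$ have laws $\gamma_{F_n}$ and $\gamma$. Suppose that, almost surely on $\{b(H)<\infty\}$, we have $b(HK)<\infty$ for all finite $K$. Then $(H_n,b(H_n))\Rightarrow(H,b(H))$ in $\Omega\times[0,\infty]$.
\end{lemma}

\begin{proof}
Let $(H,\sigma)$ be a subsequential limit. We must show that $\sigma=b(H)$ almost surely. Fix $\eps>0$ and take the objects of Definition~\ref{d:env}. By compactness and Skorokhod's theorem, we may assume that along a further subsequence
\[
\bigl(H_n,b(H_n),H_n',b(H_n'),\ind_{\cE_n}\bigr)\to(H,\sigma,H',\sigma',\ind_\cE)\quad\text{almost surely}.
\]
Then $\P(\cE)\ge1-\eps$. Fatou's lemma gives $\sigma\ge b(H)$ and $\sigma'\ge b(H')$. By (c), $H'\subseteq HK$ almost surely on $\cE$. By (b),
\[
\E\Bigl[\ind_{\cE_n}\bigl(e^{-b(H_n'\cap T_r)}-e^{-b(H_n')}\bigr)\Bigr]\le c\int\bigl(e^{-b(H\cap T_r)}-e^{-b(H)}\bigr)\,d\gamma .
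\]
Letting $n\to\infty$ and then $r\to\infty$ shows that $\sigma'=b(H')$ almost surely on $\cE$. By (a), on $\cE_n$,
\[
b(H_n)+b(H_n'\cap T_r)\le b(H_n\cap T_r)+b(H_n').
\]
On $\cE\cap\{b(H)<\infty\}$ we have $b(H')\le b(HK)<\infty$. So in the limit $\sigma\le b(H\cap T_r)+b(H'\setminus T_r)$, and the right side tends to $b(H)$ as $r\to\infty$. On $\{b(H)=\infty\}$ the equality $\sigma=b(H)$ is automatic. Hence $\P(\sigma\ne b(H))\le\eps$, and $\eps$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:pp}]
Write $y(s,H)=(f_t(s)\ind_H(t))_{t\in G}$. By Lemma~\ref{l:basic}(c), Lemma~\ref{l:key} applies to $b_t=a_t(s)$ for almost every $s$ with $a_e(s)>0$. Fix such an $s$, and realize the convergence in that lemma almost surely. On $\{\Sigma_H(s)<\infty\}$, Scheff\'e's lemma gives $y(s,H_n)\to y(s,H)$ in $\ell^\alpha(G)$. Apply Fatou's lemma, first for fixed $s$ and then in $s$. For every continuous $\Phi\ge0$ on $\ell^\alpha(G)\setminus\{0\}$ we obtain
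\begin{equation}\label{e:fatou}
\liminf_n\iint_{\{a_e>0\}}a_e\,\Phi(y)\,dm\,d\gamma_{F_n}\ \ge\iint_{\{a_e>0,\ \Sigma_H<\infty\}}a_e\,\Phi(y)\,dm\,d\gamma .
\end{equation}
For $\Phi_0(y)=\|y\|_\infty^\alpha/\|y\|_\alpha^\alpha$ this says that $\liminf_n\psi(F_n)\ge\theta_\gamma$, by Lemma~\ref{l:basic}(a). Part (b) of that lemma gives $\psi(F_n)\to\theta_\gamma$. Proposition~\ref{p:max} then gives the limit of the maxima.

Next let $g$ be a test function that vanishes on $[-\eta,\eta]$, and put
\[
\Lambda(y)=\int\bigl(1-e^{-\sum_tg(xy_t)}\bigr)\,\nu_\alpha(dx),\qquad\Phi_1(y)=\Lambda(y)/\|y\|_\alpha^\alpha .
\]
The function $\Lambda$ is even, homogeneous of degree $\alpha$, and invariant under permutations of the coordinates. It is continuous on $\ell^\alpha(G)$, by dominated convergence. Moreover $0\le\Phi_1\le c_0\Phi_0$, where $c_0=\Ca\eta^{-\alpha}$. Apply \eqref{e:fatou} to both $\Phi_1$ and $c_0\Phi_0-\Phi_1$. The integrals of $\Phi_0$ are already known to converge, so
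\begin{equation}\label{e:phi1}
\iint_{\{a_e>0\}}a_e\,\Phi_1(y)\,dm\,d\gamma_{F_n}\longrightarrow\iint_{\{a_e>0,\ \Sigma_H<\infty\}}a_e\,\Phi_1(y)\,dm\,d\gamma .
\end{equation}
The right side is \eqref{e:lap}. On the other hand, the Laplace functional of a Poisson process gives
\[
-\log\E e^{-N_n'(g)}=\frac1{|F_n|}\int\Lambda(y(s,F_n))\,m(ds)=\frac1{|F_n|}\sum_{u\in F_n}\int_{\{a_u>0\}}a_u(s)\,\Phi_1(y(s,F_n))\,m(ds).
\]
By \eqref{e:cov}, $\Phi_1(y(s,F_n))=\Phi_1(y(\phi_us,u^{-1}F_n))$ and $a_u=w_u\,a_e\circ\phi_u$. After a change of variable, the last expression is the left side of \eqref{e:phi1}. With Lemma~\ref{l:jump}, we conclude that $\E e^{-N_n(g)}\to\E e^{-N_\gamma(g)}$ for all test functions. These approximate every nonnegative continuous function of compact support uniformly, with supports in a fixed compact set. Hence $N_n\Rightarrow N_\gamma$; see \cite[Theorem 5.2]{Res}.
\end{proof}

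\begin{proof}[Proof of Theorem~\ref{t:hyp}]
We use \eqref{e:pure} and the four-point condition: for some integer $\delta\ge0$ and all $x,y,z,u\in G$,
\begin{equation}\label{e:four}
d(x,y)+d(z,u)\le\max\{d(x,z)+d(y,u),\ d(x,u)+d(y,z)\}+\delta .
\end{equation}
In terms of the Gromov product $(x|y)=\frac12(|x|+|y|-d(x,y))$, this gives $(x|y)\ge\min\{(x|z),(z|y)\}-\delta/2$.

\smallskip
\emph{Step 1: $\gamma_{E_n}$ converges along residue classes.} This step is a standard use of automata; compare \cite{CF}. Hyperbolic groups are shortlex automatic for every ordered finite symmetric generating set \cite[Sections 2.5 and 3.4]{ECH}. That is, the shortlex normal forms make up a prefix-closed regular language of geodesic words, one for each element. Moreover, for each $z\in G$, the padded pairs of normal forms of $(x,xz)$ form a regular language. It follows that $\{x:|xz|-|x|=j\}$ is regular for all $z$ and $j$. Taking a product of automata, we obtain a deterministic finite automaton that accepts the normal forms, and whose state after reading $x$ determines $(|xz|-|x|)_{z\in E_{2\delta}}$.

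Keep only the states reached by normal forms. Let $A$ be the matrix that counts the transitions between them, and let $o$ be the initial state. Every path extends backwards to $o$ in a bounded number of steps, so $A^n=O(\lambda^n)$ by \eqref{e:pure}. Hence the eigenvalues of $A/\lambda$ have modulus at most one, and those of modulus one are semisimple. By the Perron--Frobenius theorem, the latter are roots of unity. So, for some $h\ge1$, the matrices $\lambda^{-n}A^n$ converge along each residue class modulo $h$. By summing over spheres, the same is true of $\lambda^{-n}|E_n|$, whose limits are at least $1$.

Fix $r$. Split the normal form of an element $x$ with $|x|\ge r$ as $x_1x_2$, with $|x_2|=r$, and let $t\in E_r$. Then $|xt|\ge|x_1|$. Let $y$ be the point with $|y|=|x_1|$ on a geodesic from $e$ to $xt$. Each of $(x_1|x)$, $(x|xt)$ and $(xt|y)$ is at least $|x_1|$. So $(x_1|y)\ge|x_1|-\delta$, that is, $d(x_1,y)\le2\delta$. Therefore
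\[
|xt|=\min_{z\in E_{2\delta}}\bigl(|x_1z|+|z^{-1}x_2t|\bigr).
\]
It follows that the set $x^{-1}E_n\cap E_r=\{t\in E_r:|xt|\le n\}$ is determined by $n-|x|$, by $x_2$, and by the state of $x_1$.

Let $U$ be uniform on $E_n$. For fixed $\ell\ge0$ and $T\subseteq E_r$, and for large $n$, we get
\[
\P\bigl(U^{-1}E_n\cap E_r=T,\ n-|U|=\ell\bigr)=\frac1{|E_n|}\sum_{o'}A^{n-\ell-r}(o,o')\,k(o',\ell,T),
\]
where the integers $k(o',\ell,T)$ do not depend on $n$. This converges along each residue class. Since $\P(n-|U|\ge\ell)\le C\lambda^{-\ell}$, we may sum over $\ell$. Thus $\gamma_{E_n}$ has a limit $\gamma^{(i)}$ along $n\equiv i\pmod h$.

\smallskip
\emph{Step 2: counting factorizations.} Let $N=n+l$, and let $x\in E_N$ have $|x|=N-j$. We claim that
\begin{equation}\label{e:count}
\#\{(u,v)\in E_n\times E_l:\ uv=x\}\le c\lambda^{j/2}.
\end{equation}
If $j\ge2\min\{n,l\}$, this follows from \eqref{e:pure}. Otherwise, let $z$ be the point with $|z|=n-\lceil j/2\rceil$ on a geodesic from $e$ to $x$. If $|u|\le n$ and $d(u,x)\le l$, then \eqref{e:four} gives
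\[
d(u,z)+|x|\le\max\{n+|x|-|z|,\ l+|z|\}+\delta .
\]
So $d(u,z)\le\lceil j/2\rceil+\delta$, and \eqref{e:count} follows.

Now let $u$ and $v$ be independent and uniform on $E_n$ and $E_l$. Since $|E_n||E_l|\ge|E_N|$, we have $\P(uv=x)\le c\lambda^{j/2}/|E_N|$. Summing over the sphere of radius $N-j$ gives $\P(|uv|=N-j)\le c\lambda^{-j/2}$. For the event $\cE=\{|uv|\ge N-k\}$, it follows that
\begin{equation}\label{e:dom}
\P(\cE)\ge1-c\lambda^{-k/2},\qquad\P(\cE,\ uvE_N\in\cdot\,)\le c\lambda^{k/2}\,\gamma_{E_N}(\cdot),
\end{equation}
with $c$ independent of $n$, $l$ and $k$.

\smallskip
\emph{Step 3: the envelope.} Put $H_n=uE_n$, which has law $\gamma_{E_n}$, and $H'=uvE_N$. The triangle inequality gives $H_n\subseteq H'$. If $\cE$ occurs and $t\in H'\cap E_n$, then by \eqref{e:four}
\[
d(t,u)+|uv|\le\max\{d(t,uv)+|u|,\ |t|+|v|\}+\delta\le N+n+\delta .
\]
So $d(t,u)\le n+k+\delta$. In other words,
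\begin{equation}\label{e:incl}
H_n\subseteq H'\qquad\text{and}\qquad H'\cap E_n\subseteq H_nE_{k+\delta}\quad\text{on }\cE .
\end{equation}

Given $\eps>0$, choose $k$ with $c\lambda^{-k/2}\le\eps$. For fixed $n\equiv i\pmod h$, let $l\to\infty$ through multiples of $h$. Let $(H_n,H_n',\ind_{\cE_n})$ be a weak limit point of $(H_n,H',\ind_\cE)$ in the compact space $\Omega\times\Omega\times\{0,1\}$. The conditions \eqref{e:incl} are closed. By Step 1, the bounds \eqref{e:dom} pass to the limit, with $\gamma^{(i)}$ in place of $\gamma_{E_N}$. This verifies Definition~\ref{d:env} with $K=E_{k+\delta}$.

The convergence statements now follow from Theorem~\ref{t:pp}. The limits are nonzero exactly when $\theta_{\gamma^{(i)}}>0$. By Theorem~\ref{t:A} and Lemma~\ref{l:basic}(d), this means $m(\{f\ne0\}\cap\cA)>0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:free}]
The group is hyperbolic, and by \eqref{e:horo} every $\gamma^{(i)}$ in Theorem~\ref{t:hyp} equals $\gamma^{\rm free}$.
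\end{proof}

\end{document}
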